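\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Sharp Rates for the Edit Distance between Independent Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two independent samples of $n$ uniform points in a cube of volume $n$ in $\R^d$, $d\ge2$, and in each sample join the points at distance at most $r$. Let $\cE$ be the least number of edge insertions and deletions that make the two graphs isomorphic. We determine the order of $\cE$ for all $r$ between a large constant and a small multiple of $n^{1/d}$. The answer changes form when $D:=r^d$, the order of the mean degree, crosses $\sqrt{\log n}$. If $D\ge(\log n)^{1/2+\gamma}$ for some $\gamma>0$, then
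$$\E[\cE]\asymp n\sqrt{D\log D}\quad(d=2),\qquad \E[\cE]\asymp nD^{1-1/d}\quad(d\ge3).$$
For every fixed $r$ above the percolation threshold we prove that
$$\E[\cE]\asymp n(\log n)^{-1/d},$$
and this fails below the threshold. The lower bounds hold for arbitrary relabellings of the vertices. The main one combines a rigidity estimate for near-isomorphisms with a lower tail estimate for optimal transport.
\end{abstract}

\section{Introduction and main results}

Graph alignment asks for the bijection between the vertex sets of two graphs that preserves as many edges as possible. Its value for two independent random graphs measures how much agreement arises by chance, and is the benchmark for detecting correlation between unlabelled networks. In this paper we find the order of the optimal number of disagreements for random geometric graphs of fixed dimension.

For graphs $G,G'$ on $\{1,\dots,n\}$ and a permutation $\pi$, call a pair $\{i,j\}$ \emph{discordant} if exactly one of $ij\in G$ and $\pi(i)\pi(j)\in G'$ holds. Let $\cost(\pi)$ be the number of discordant pairs. The edit distance is
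$${\rm Ed}(G,G'):=\min_\pi\cost(\pi).$$
If $e(\cdot)$ counts edges, the maximal overlap of the two graphs is $\frac12\{e(G)+e(G')-{\rm Ed}(G,G')\}$.

Let $d\ge2$ and $\Omega:=[0,n^{1/d}]^d$, and let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent and uniform in $\Omega$. The graph $G_X$ has an edge $ij$ when $i\neq j$ and $|X_i-X_j|\le r$, and $G_Y$ is defined likewise. We study
$$\cE:={\rm Ed}(G_X,G_Y).$$
Set
$$\Lambda:=\log n,\qquad s:=\frac{r^2}{\Lambda^{1/d}},\qquad
\delta:=\begin{cases}
s\,\{\log(1+r\wedge s^{-1})\}^{1/d},&s\le1,\\
\sqrt{\log(1+s)},&s>1,\ d=2,\\
1,&s>1,\ d\ge3.
\end{cases}$$

\begin{thm}\label{T1}
There are positive constants $r_0,\kappa,n_0,c,C$, depending only on $d$, such that
\begin{equation}\label{main}
c\,nr^{d-1}\delta\le\E[\cE]\le C\,nr^{d-1}\delta,\qquad n\ge n_0,\quad r_0\le r\le\kappa n^{1/d}.
\end{equation}
Moreover, $\cE/\E[\cE]\to1$ in $L^2$ as $n\to\infty$, uniformly over this range of $r$.
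\end{thm}

The transition $s=1$ occurs at $r^d=\sqrt{\log n}$, well below the connectivity threshold $r^d\asymp\log n$. For graphs of small constant edge density, \eqref{main} gives the order $n^{3/2}\sqrt{\log n}$ when $d=2$ and $n^{2-1/d}$ when $d\ge3$.

For fixed $r$, the constant $r_0$ can be lowered to the critical radius $r_c$ of continuum percolation at unit intensity, and no further.

\begin{thm}\label{T2}
Let $r>0$ be fixed.
\begin{enumerate}
\item[$(1)$] If $r>r_c$, then $\E[\cE]\asymp n(\log n)^{-1/d}$ and $\cE/\E[\cE]\to1$ in $L^2$ as $n\to\infty$.
\item[$(2)$] If $r<r_c$, then $\E[\cE]\le n\exp(-c\sqrt{\log n})$ for some $c>0$ and all large $n$.
\end{enumerate}
\end{thm}

We do not obtain limiting constants, and we do not treat $d=1$, $r=r_c$ or $r>\kappa n^{1/d}$.

Let us compare these results with earlier work. For independent Erd\H{o}s--R\'enyi graphs, the maximal overlap problem was proposed by Wu and Xu and studied in \cite{DDG,DGH}. Random regular graphs are considered in \cite{DM}. Chatterjee and Diaconis \cite{CD} treated largest common induced subgraphs and suggested asking such questions for other graph limit models. Work on aligning geometric models, such as \cite{WWXY,HJLL}, concerns correlated samples with a planted permutation.

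For independent geometric graphs, two upper bounds follow from known methods. First, one may align the graphs by an optimal matching of the points, as Goel, Rai and Krishnamachari \cite{GRK} did with the bottleneck matching. The Ajtai--Koml\'os--Tusn\'ady theorem \cite{AKT} and its analogue for $d\ge3$ then give $O(nr\sqrt{\log n})$ and $O(nr^{d-1})$ respectively. Second, for fixed $r$ one may cut both graphs into small pieces and pair isomorphic pieces, as in the work of Newman and Sohler \cite{NS} on hyperfinite graphs. This gives $o(n)$. We know of no previous matching lower bound in any regime. Theorem \ref{T1} shows that the first bound has the right order when $d\ge3$ and $s\ge1$, but that in the plane it does so only when $\log r\asymp\log n$.

Our upper bound interpolates between the two constructions. For the lower bound we show that a cheap permutation is close to an isometry on most cubes of side $\sqrt r$. We count the possible systems of isometries, and then exclude each system by a transport estimate. Recovering distances from counts of neighbours is an idea from the reconstruction literature, see \cite{DDHM}. The planar transport estimate uses the method of Ambrosio, Stra and Trevisan \cite{AST}, namely heat smoothing followed by Lipschitz truncation, in the form given by Wang and Zhu \cite[Section 5]{WZ}.

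Section 2 contains the upper bound and the transport estimate, both for Poisson samples. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4.

\section{Estimates for Poisson samples}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line, and $n$ is large. We write $\omega_d$ for the volume of the unit ball and identify a point configuration with its counting measure. We use the Mecke formula and the Poincar\'e inequality for a unit Poisson process $\xi$,
\begin{equation}\label{PI}
{\rm Var}\,F(\xi)\le\int\E\big[(F(\xi\cup\{x\})-F(\xi))^2\big]\,dx;
\end{equation}
see \cite{LP}.

Padding with isolated vertices extends ${\rm Ed}$ to a pseudometric on all finite graphs. Let $\xi,\xi'$ be independent unit Poisson processes in $\Omega$, and let $\cE^{\rm P}$ be the edit distance between their geometric graphs.

\begin{lem}\label{L1}
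For all $r>0$,
\begin{equation}\label{var}
{\rm Var}\,\cE\le Cn(1+r)^{2d},\qquad \big|\E[\cE]-\E[\cE^{\rm P}]\big|\le C\sqrt n\,(1+r)^d.
\end{equation}
Uniformly for $1\le r\le n^{1/d}$, we have
\begin{equation}\label{del}
\sqrt n\,r^d=o(nr^{d-1}\delta),\qquad \delta\le C\sqrt{\log(1+r)},\qquad \delta\le\sqrt s\ \text{ if }s\le1.
\end{equation}
\end{lem}

\begin{proof}
Resampling a point changes $\cE$ by at most the sum of its old and new degrees. So the Efron--Stein inequality gives the variance bound. Realize $\xi$ as the first $N$ terms of an infinite i.i.d. sequence, with $N$ Poisson of mean $n$. The expected number of edges gained or lost is at most $Cr^dn^{-1}\E|\binom N2-\binom n2|\le C\sqrt n\,r^d$. This proves \eqref{var}.

The first claim in \eqref{del} says that $r/(\sqrt n\,\delta)\to0$. If $s\le1$, then $r\le\Lambda$ and $\delta\ge c/\Lambda$. If $s>1$, then $\delta\ge c$, which suffices unless $d=2$ and $r\ge n^{1/4}$. In that case $\delta\ge c\sqrt\Lambda$. The other two claims follow from $s\le r^2$ and $\log(1+x)\le x$.
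\end{proof}

\subsection{Upper bound estimate}

Put $\beta(a):=\sqrt{\log(1+a)}$ if $d=2$, and $\beta(a):=1$ if $d\ge3$. For two independent samples of $m$ uniform points in a cube of side $a$, the expected length of the shortest matching is at most $Ca\sqrt{m\log(1+m)}$ if $d=2$, and at most $Cam^{1-1/d}$ if $d\ge3$; see \cite{AKT,BL}. Suppose that $a\ge1$ and that $m$ is random, independent of the positions, with $\E m\le a^d$. By the Cauchy--Schwarz and Jensen inequalities, the expected length is then at most
\begin{equation}\label{akt}
Ca^d\beta(a).
\end{equation}

Consider a partial bijection $x\mapsto x^*$ from $\xi$ to $\xi'$ and numbers $u_x\ge0$, all of which may depend on both processes. Call a pair $\{x,z\}$ in its domain \emph{controlled} if $\big||x-z|-|x^*-z^*|\big|\le u_x+u_z$.

\begin{lem}\label{L2}
The expected number of controlled discordant pairs is at most $Cr^{d-1}\E\sum_xu_x+2n$.
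\end{lem}

\begin{proof}
For $x\in\xi$ let
$$Z_x:=\sup_{u\ge0}\Big(\#\{z\in\xi\setminus\{x\}:r-2u<|x-z|\le r\}-4d\omega_dr^{d-1}u\Big).$$
The shell has volume at most $2d\omega_dr^{d-1}u$. So under the Palm measure $Z_x$ is dominated by $\sup_{v\ge0}(N_v-2v)$, where $N$ is a standard Poisson process. Since $\exp(N_v-2v)$ is a supermartingale, this supremum has mean at most $1$. Hence $\E\sum_xZ_x\le n$.

If $\{x,z\}$ is controlled, $u_x\ge u_z$ and $|x-z|\le r<|x^*-z^*|$, then $|x-z|>r-2u_x$. There are thus at most $\sum_x(Cr^{d-1}u_x+Z_x)$ such pairs. The other discordant pairs are counted in the same way in $\xi'$.
\end{proof}

Next, divide $\Omega$ into $B=n/L^d$ congruent cubes of side $L$, called \emph{blocks}. A \emph{type} is a countably valued function of the configuration in a block, after translation to $[0,L]^d$. We pair as many blocks of $\xi$ as possible with blocks of $\xi'$ of the same type, by a rule that depends only on the types.

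\begin{lem}\label{L3}
Let $r\ge1$ and $1\le L\le2\Lambda$. Assume that some set of at most $\sqrt n$ types has probability at least $1-CL^{-d}$. Then the expected number of edges of either graph that do not lie inside a paired block is at most $Cnr^{d+1}/L$.
\end{lem}

\begin{proof}
An edge between different blocks has its ends within distance $r$ of a block boundary. The expected number of such edges is at most $Cnr^{d+1}/L$.

The numbers of blocks of type $\tau$ in the two processes are independent ${\rm Bin}(B,p_\tau)$ variables, so their difference has mean absolute value at most $\sqrt{2Bp_\tau}$. Hence the number $U$ of unpaired blocks of $\xi$ satisfies
$$\E U\le CBL^{-d}+(2B\sqrt n)^{1/2}\le CBL^{-d}.$$
The number of edges inside one block has second moment at most $CL^{2d}r^{2d}$. By the Cauchy--Schwarz inequality, the expected number of edges inside unpaired blocks is at most $C(B\,\E U)^{1/2}L^dr^d\le Cnr^dL^{-d/2}\le Cnr^{d+1}/L$.
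\end{proof}

\begin{prp}\label{P1}
For $1\le r\le n^{1/d}$ we have $\E[\cE^{\rm P}]\le Cnr^{d-1}\delta$. For each fixed $r>0$ we have $\E[\cE^{\rm P}]=O(n\Lambda^{-1/d})$.
\end{prp}

\begin{proof}
(a) Divide $\Omega$ into congruent cubes of side $a\in[r,2r]$. In a cube with $N$ points of $\xi$ and $N'$ of $\xi'$, keep $N\wedge N'$ randomly chosen points of each and match them optimally. The degree of a discarded point is at most the number of points in the $3^d$ surrounding cubes. By the Cauchy--Schwarz inequality, discarded points meet on average at most $Cnr^{-d}\cdot r^{d/2}\cdot r^d\le Cnr^{d-1}$ edges. All other pairs are controlled with $u_x=|x-x^*|$. Lemma \ref{L2} and \eqref{akt} give
$$\E[\cE^{\rm P}]\le Cnr^{d-1}\beta(r).$$
This settles the case $s>1$, $d\ge3$. It also settles the case $s>1$, $d=2$, $r\le Ms^2$, where $M\ge1$ is an absolute constant fixed in (b).

In the remaining cases we divide each block into $k=(L/a)^d$ subcubes of side $a$ and record the vector of their point counts. With probability at least $1-L^{-d}$, a block has at most $m:=\lfloor2L^d\rfloor$ points. The number of corresponding vectors is
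\begin{equation}\label{binom}
\binom{m+k}{k}\le\min\Big\{\big(e(1+2a^d)\big)^k,\ \big(e(1+a^{-d})\big)^{2L^d}\Big\}.
\end{equation}

(b) Let $d=2$, $s>1$ and $r>Ms^2$, so that $r^3<\Lambda$. Choose $L\in[r^2,2r^2]$ and $a\in[Ms^2,2Ms^2]$, and let the type be the count vector. Since $k\le4s^2\Lambda/a^2\le4\Lambda/(Ma)$, the bound \eqref{binom} is at most $\sqrt n$ if $M$ is large. After superposing paired blocks by translation, match the points optimally within each subcube. Pairs inside a paired block are controlled, with $u_x$ the length of the matching edge at $x$. Lemmas \ref{L2} and \ref{L3} and \eqref{akt} yield
$$\E[\cE^{\rm P}]\le Cnr^3/L+Cnr\beta(a)+2n\le Cnr\sqrt{\log(1+s)}.$$

(c) Let $s\le1$ and $H:=\log(1+r\wedge s^{-1})$, so that $\log2\le H\le\log(1+\Lambda)$. For a small constant $\alpha>0$, choose $L$ and $a$ with
$$(\alpha\Lambda/H)^{1/d}\le L\le2(\alpha\Lambda/H)^{1/d},\qquad \tfrac12(s\vee r^{-d})\le a\le s\vee r^{-d}.$$
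Then $r^{d+1}/L\le\alpha^{-1/d}r^{d-1}\delta$, and \eqref{binom} is at most $\exp(CL^dH)\le n^{1/4}$ if $\alpha$ is small. Call a pair of points \emph{borderline} if its distance differs from $r$ by at most $2\sqrt d\,a$. For any other pair, adjacency is determined by the two subcubes.

If $s\ge r^{-d}$, let the type be the count vector and match arbitrarily within corresponding subcubes. A discordant pair inside a paired block is borderline. The expected number of borderline pairs is at most $Cnr^{d-1}a\le Cnr^{d-1}\delta$, so Lemma \ref{L3} finishes the proof in this case.

If $s<r^{-d}$, label the points of a block by subcube and then lexicographically. Let the type be the count vector together with the labelled graph. Now $r^{d-1}a\le1$, so the number of borderline pairs in a block has mean at most $CL^d$ and, by \eqref{PI}, variance at most $CL^d$. Outside an event of probability $CL^{-d}$, this number is at most $CL^d$ and the block has at most $m$ points. Such blocks have at most $n^{1/4}2^{CL^d}\le\sqrt n$ types, for small $\alpha$. Paired blocks carry isomorphic graphs, so Lemma \ref{L3} again finishes the proof.

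For fixed $r>0$, the last construction applies with $1$ in place of $H$, with $a\in[\frac12,1]$, and with all constants, including those in Lemma \ref{L3}, depending on $r$.
\end{proof}

\subsection{Lower tail estimate}

For a cube $R$ and finite configurations $\xi,\nu$, define the pseudometric
$$\rho_R(\xi,\nu):=\sup\{\xi(f)-\nu(f):\ f\text{ is $1$-Lipschitz on }\R^d,\ f=0\text{ outside }R\}.$$
If $R$ has side $t$, its \emph{core} is the concentric cube of side $t/(20d)$, and $v:=(t/(20d))^d$ is the volume of the core. The estimates below are uniform in the target $\nu$.

\begin{prp}\label{P2}
Let $\xi$ be a unit Poisson process in a cube $R$ of side $t\ge4$, and let $\nu$ be a deterministic finite configuration.
\begin{enumerate}
\item[$(1)$] For each $C_1>0$ there is $\lambda_0\in(0,\frac12]$ such that, if $\nu$ has at most $C_1t^d$ points and $0<\lambda\le\lambda_0$, then
$$\P\big(\rho_R(\xi,\nu)\le\lambda t^d,\ \xi\text{ has at least $v/2$ points in the core}\big)\le\lambda^{ct^d}.$$
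\item[$(2)$] Let $d=2$. There is a constant $C_*$ such that, if $\lambda>0$ and $a_\lambda:=\exp\{C_*(1+\lambda^2)\}\le t$, then
$$\P\big(\rho_R(\xi,\nu)\le\lambda t^2\big)\le\exp(-ct^2/a_\lambda^2).$$
\end{enumerate}
\end{prp}

\begin{proof}
(1) Test with $f=\dist(\cdot,\nu\cup R^c)$. On the event in question $\xi(f)\le\lambda t^d$, so at least $v/4$ points of the core satisfy $f\le4\lambda t^d/v=C\lambda$. For small $\lambda$ these points lie within distance $C\lambda$ of $\nu$, hence in a fixed set of volume at most $CC_1\lambda^dt^d$. A Poisson variable of mean $\mu$ is at least $x$ with probability at most $(e\mu/x)^x$. The event therefore has probability at most $(CC_1\lambda^d)^{v/4}\le\lambda^{v/4}$.

(2) We first prove that, for any square $S\subset R$ of sufficiently large side $a$,
\begin{equation}\label{half}
\P\big(\rho_S(\xi,\nu)\ge c\,a^2\sqrt{\log a}\big)\ge\tfrac12.
\end{equation}
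Let $S'$ be the concentric square of side $q=a/2$, regarded as a flat torus with heat semigroup $P_\tau$. Let $\xi'$ be an independent copy of $\xi$, and put
$$\chi:=(\xi-\xi')|_{S'},\qquad U:=(-\Delta)^{-1}\big(P_1\chi-q^{-2}\chi(S')\big).$$
Then $\nabla U=\Phi*\chi$, where
$$\Phi(x):=q^{-2}\sum_{p\in(2\pi/q)\Z^2\setminus\{0\}}\frac{{\rm i}p}{|p|^2}\,e^{-|p|^2}e^{{\rm i}p\cdot x}.$$
Comparing sums with integrals gives $\|\Phi\|_\infty\le C$ and $\sigma^2:=2\|\Phi\|_2^2\asymp\log a$. The moment formulas for Poisson integrals yield
\begin{equation}\label{mom}
\E|\nabla U(x)|^2=\sigma^2,\qquad \E|\nabla U(x)|^4\le C(\|\Phi\|_2^4+\|\Phi\|_4^4)\le C\sigma^4.
\end{equation}

By Lipschitz truncation (\cite{AF}; see \cite[Section 5]{WZ} for compact manifolds), for every $\alpha>0$ there is an $\alpha$-Lipschitz function $V$ on the torus with $|\{U\ne V\}|\le C\alpha^{-4}\int|\nabla U|^4$. By scaling, $C$ does not depend on $q$. Let $\bar V$ be the mean of $V$. Since $\nabla U=\nabla V$ a.e. on $\{U=V\}$, H\"older's inequality gives
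\begin{align*}
\chi(P_1V-\bar V)=\int\nabla U\cdot\nabla V
&\ge\int|\nabla U|^2-\int_{\{U\ne V\}}\big(|\nabla U|^2+\alpha|\nabla U|\big)\\
&\ge\int|\nabla U|^2-C\alpha^{-2}\int|\nabla U|^4.
\end{align*}
Let $F$ be the supremum of $\chi(f)$ over $1$-Lipschitz functions $f$ of mean zero on the torus. The left side above is at most $\alpha F$. Taking $\alpha$ to be a large multiple of $\sigma$ and using \eqref{mom}, we get $\E F\ge ca^2\sqrt{\log a}$.

Any such $f$ is $1$-Lipschitz for the Euclidean metric on $S'$ and satisfies $|f|\le q$. As $\dist(S',S^c)=q/2$, the function $f/2$ has a $1$-Lipschitz extension that vanishes outside $S$. Given $\chi$, the integral of this extension against $\xi-\xi'$ over $S\setminus S'$ has mean zero. Therefore
$$2\,\E\rho_S(\xi,\nu)\ge\E\rho_S(\xi,\xi')\ge\tfrac12\E F\ge ca^2\sqrt{\log a}.$$
Adding a point changes $\rho_S$ by at most $a$, so ${\rm Var}\,\rho_S(\xi,\nu)\le a^4$ by \eqref{PI}. Chebyshev's inequality proves \eqref{half}.

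Now divide $R$ into $m=t^2/a^2$ squares $S$ of side $a\in[a_\lambda,2a_\lambda]$. If $C_*$ is large, then by \eqref{half} the independent events $\{\rho_S(\xi,\nu)\ge4\lambda a^2\}$ each have probability at least $\frac12$. A sum of test functions for the squares $S$ is a test function for $R$, so $\rho_R\ge\sum_S\rho_S$. Thus $\rho_R(\xi,\nu)\le\lambda t^2$ allows at most $m/4$ of these events to occur. By Hoeffding's inequality this has probability at most $e^{-m/8}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section $r_0\le r\le\kappa n^{1/d}$, with $r_0$ large and $\kappa$ small. Divide $\Omega$ into $K$ congruent cubes of side $b$, called \emph{cells}. Divide the cells further into congruent cubes of side $t$, called \emph{tiles}, and let $J=n/t^d$ be the total number of tiles. We take
$$\frac r{4\sqrt d}\le b\le\frac r{2\sqrt d},\qquad \sqrt r\le t\le2\sqrt r,\qquad T:=16\sqrt d\,t,\qquad\zeta:=r^{-1/8}.$$
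Then $T\le r$, and the union of two cells with a common face has diameter at most $r$.

\subsection{Some lemmas}

We first read short distances off the graph. Let $A_i:=\{j:|X_i-X_j|\le r\}$. Two balls of radius $r$ with centres at distance $u\le2r$ have a symmetric difference of volume
$$h(u)=2\omega_{d-1}\int_0^u(r^2-z^2/4)^{(d-1)/2}\,dz.$$
In particular, $h'\asymp r^{d-1}$ on $[0,T]$. Call an index $i$ \emph{$X$-regular} if
\begin{enumerate}
\item[(R1)] $\dist(X_i,\partial\Omega)\ge3r$;
\item[(R2)] $\#\{j:|X_i-X_j|\le T\}\le2\omega_dT^d=:C_1t^d$;
\item[(R3)] $\big|\,|A_i\triangle A_j|\wedge h(T)-h(|X_i-X_j|\wedge T)\big|\le\zeta r^{d-1}$ for every $j$.
\end{enumerate}
Define $Y$-regular indices in the same way.

\begin{lem}\label{L4}
A given index fails to be $X$-regular with probability at most $6d\kappa+\exp(-cr^{1/4})$.
\end{lem}

\begin{proof}
(R1) fails with probability at most $6d\kappa$. Condition on a value of $X_i$ that satisfies it. Since $h(T)\le Cr^{d-1/2}$, Chernoff's bound shows that (R2) and $|A_i|\ge h(T)$ hold outside an event of probability $e^{-cr}$. The latter inequality gives (R3) whenever $|X_i-X_j|>2r$, because $A_i$ and $A_j$ are then disjoint.

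For $j\ne i$, condition also on $X_j$, with $u:=|X_i-X_j|\le2r$. The symmetric difference of the two balls lies in $\Omega$. Choose a subset of it of volume $h(u\wedge T)$, taking the whole set if $u\le T$. Then (R3) holds for $j$ as soon as the number of sample points in this subset is within $\zeta r^{d-1}$ of its volume. By Bernstein's inequality, this fails with probability at most
$$2\exp(-c\zeta^2r^{2d-2}/r^{d-1/2})\le2\exp(-cr^{1/4}).$$
The expected number of $j$ with $u\le2r$ is at most $Cr^d$, and a union bound completes the proof.
\end{proof}

Given a permutation $\pi$, write
$$y_i:=Y_{\pi(i)},\qquad A_i':=\{j:|y_i-y_j|\le r\},\qquad e_i:=|A_i\triangle A_i'|,$$
so that $\sum_ie_i=2\cost(\pi)$.

The \emph{ports} of a tile $R$ are its core and the $d$ translates of the core by $t/3$ in the positive coordinate directions. A port is \emph{sparse} if it contains fewer than $v/2$ of the points $X_i$. Fix a $\zeta/T$-net $\mathcal O$ of the orthogonal group with at most $r^C$ elements. Let $x_R$ be the centre of $R$. For $z\in\zeta\Z^d$ and $O\in\mathcal O$, put
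$$\nu(R,z,O):=\{x_R+O(Y_j-z):1\le j\le n\}\cap R.$$
This configuration does not depend on $X$ or on $\pi$. The next lemma is deterministic.

\begin{lem}\label{L5}
There are $\theta,C_2>0$, depending only on $d$, with the following property. Assume that at most $\theta n$ indices are not $X$-regular, at most $\theta n$ are not $Y$-regular, and at most $\theta J$ ports are sparse. Let
$$\cost(\pi)\le\ve nr^{d-1}\delta,\qquad 0<\ve\le1,\qquad\eta:=\ve\delta+\zeta.$$
Then for at least $4J/5$ tiles $R$ the core is not sparse, and there are an index $a$ with $X_a\in R$, a point $z\in\zeta\Z^d$ and $O\in\mathcal O$ such that $\nu=\nu(R,z,O)$ satisfies
\begin{equation}\label{fit}
\#\nu\le C_1t^d,\qquad\rho_R(X,\nu)\le C_2\eta t^d,
\end{equation}
while $e_a\le C\eta r^{d-1}$ and $|z-y_a|\le r$.
\end{lem}

\begin{proof}
(a) Call $i$ \emph{regular} if $i$ is $X$-regular and $\pi(i)$ is $Y$-regular. The numbers $|A_i\triangle A_j|$ and $|A_i'\triangle A_j'|$ differ by at most $e_i+e_j$. By (R3) and $h'\ge cr^{d-1}$, for regular $i$ and arbitrary $j$ we obtain
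\begin{equation}\label{dist}
\big|\,|X_i-X_j|\wedge T-|y_i-y_j|\wedge T\,\big|\le w_i+w_j,\qquad w_i:=C(e_ir^{1-d}+\zeta).
\end{equation}
Moreover, $\sum_iw_i\le Cn\eta$.

Let $M$ be a large constant, and call $i$ an \emph{anchor} if it is regular and $w_i\le M\eta$. By \eqref{del}, we may assume $M\eta\le t/2$. At most $(2\theta+C/M)n$ indices are not anchors, and a non-sparse port without an anchor contains at least $v/2$ of them. So, for small $\theta$ and large $M$, at least $9J/10$ tiles have no sparse port and have an anchor in every port. In each such tile choose anchors $a=a_0,a_1,\dots,a_d$, with $a_0$ in the core and $a_l$ in the $l$th translate. Put
$$I_R:=\{j:|X_j-X_a|\le T/4\ \text{ or }\ |y_j-y_a|\le T/4\}.$$
By (R2), $|I_R|\le2C_1t^d$.

If $y_j$ is within $T/4$ of both $y_a$ and $y_{a'}$, for anchors $a,a'$, then \eqref{dist} gives $|X_a-X_{a'}|<T$. Hence each $j$ belongs to at most $C$ of the sets $I_R$, with $C$ independent of $M$. After discarding at most $CJ/M\le J/10$ further tiles, we have
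\begin{equation}\label{locw}
\sum_{j\in I_R}w_j\le M\eta t^d.
\end{equation}
We now fix $M$ and one of the remaining tiles $R$.

(b) Let $P$ and $P'$ be the matrices with columns $X_{a_l}-X_a$ and $y_{a_l}-y_a$, $1\le l\le d$. Since $\|P-\frac t3{\rm Id}\|\le t/20$, all singular values of $P$ are at least $t/4$. The points $X_{a_l}$ are within $T/16$ of one another. By \eqref{dist}, the points $y_{a_l}$ are within $T/8$ of one another, and polarization gives
$$\|P^\top P-P'^\top P'\|\le Ct\eta.$$
Let $S$ and $S'$ be the nonnegative square roots of these two Gram matrices. Take the Hilbert--Schmidt product of the identity $S(S-S')+(S-S')S'=S^2-S'^2$ with $S-S'$. Since $S\ge t/4$ and $S'\ge0$, we get $\|S-S'\|\le C\eta$. By polar decomposition, there is an orthogonal matrix $O_0$ with $\|P-O_0P'\|\le C\eta$.

Let $j\in I_R$ with $w_j\le t$. In one of the two configurations, the distances from $j$ to all the $a_l$ are at most $3T/8$. By \eqref{dist} they are less than $T$ in the other, so the truncation is inactive. With $x=X_j-X_a$ and $y=y_j-y_a$, polarization gives $|P^\top x-P'^\top y|\le Ct(w_j+\eta)$. From
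$$P^\top(x-O_0y)=(P^\top x-P'^\top y)+(O_0P'-P)^\top O_0y$$
we conclude that $|x-O_0y|\le C(w_j+\eta)$.

(c) Let $z$ be a point of $\zeta\Z^d$ nearest to $y_a+O_0^{-1}(x_R-X_a)$, and let $O\in\mathcal O$ be nearest to $O_0$. Then $|z-y_a|\le T/16$. Since $\zeta\le\eta$, the isometry $g(y):=x_R+O(y-z)$ satisfies
$$|X_j-g(y_j)|\le C(w_j+\eta)\qquad\text{for }j\in I_R\text{ with }w_j\le t.$$
If $g(y_j)\in R$, then $|y_j-y_a|\le T/8$. Thus $\#\nu\le C_1t^d$ by (R2), and every $j$ with $X_j\in R$ or $g(y_j)\in R$ belongs to $I_R$.

A test function $f$ for $\rho_R$ satisfies $|f|\le t/2$. Hence $|f(X_j)-f(g(y_j))|\le C(w_j+\eta)$ holds also when $w_j>t$. Summing over $j\in I_R$ and using \eqref{locw} proves \eqref{fit}. The bound on $e_a$ follows from $w_a\le M\eta$.
\end{proof}

A permutation may tear the graph and send the pieces to unrelated places. To limit the number of pieces, we use a Peierls argument of the kind familiar from the isoperimetry of percolation clusters, cf. \cite{BM}. Cells are adjacent when they share a face. The next lemma and the count following it apply to any division of $\Omega$ into $K\le n$ congruent cubic cells.

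\begin{lem}\label{L6}
There is $q_0>0$, depending only on $d$, such that the following holds for large $n$ and $K\ge\sqrt n$. Suppose that each cell is randomly declared open or closed, and that
$$\P(\text{all cells of $\Gamma$ are closed})\le q_0^{|\Gamma|}$$
for every set $\Gamma$ of cells avoiding the two outermost layers. Then the following event has probability at least $7/8$: for every set $\cD$ of cells and every $k\in[1,\Lambda^{1/d}]$, all but at most $K/20+5dk|\cD|$ cells lie in components of $\{\text{open cells}\}\setminus\cD$ with at least $k^d$ cells.
\end{lem}

\begin{proof}
Identify cells with points of $\Z^d$. For a finite connected set $A$, let $\partial A$ consist of the sites outside $A$ that are adjacent to $A$ and are joined to infinity outside $A$. This set is connected for $\ell^\infty$-adjacency \cite{Tim}. The Loomis--Whitney inequality gives $|\partial A|\ge|A|^{1-1/d}$. If $Q\in A$ and $|\partial A|=m$, then $\partial A$ meets a coordinate line through $Q$ on both sides of $Q$, and hence within distance $m$ of $Q$. For given $Q$ and $m$, there are therefore at most $mC^m$ possible sets $\partial A$.

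Call $Q$ \emph{solid} if it is open, its distance from the outermost layer exceeds $\Lambda+3$, and more than half of $\partial A$ is open for every connected $A\ni Q$ with $|A|\le\Lambda$. The distance condition excludes $o(K)$ cells. Any other cell fails to be solid with probability at most $q_0+\sum_{m\ge1}m(2C)^mq_0^{m/2}$. If $q_0$ is small, Markov's inequality shows that, with probability at least $7/8$, at most $K/20$ cells are not solid.

Let $A$ be a component that has fewer than $k^d$ cells and contains a solid cell. All open cells of $\partial A$ belong to $\cD$, so
$$|A|\le k|A|^{1-1/d}\le2k|\partial A\cap\cD|.$$
Each cell of $\cD$ is adjacent to at most $2d$ components. Hence these components contain at most $4dk|\cD|$ cells in total. Adding $\cD$ and the non-solid cells gives the assertion.
\end{proof}

Consider maps $\varphi$ from a set of cells to the set of all cells, such that each component of the domain has at least $k^d$ cells and adjacent cells have images at most $\ell\ge2$ cell widths apart. The number of such maps is at most
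\begin{equation}\label{count}
\exp\big(CK\log\ell+K\Lambda/k^d\big).
\end{equation}
Indeed, there are $2^K$ domains, at most $n$ choices at one cell of each component, and at most $(C\ell)^d$ choices at each further cell along a fixed spanning tree.

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{L1} and Proposition \ref{P1}, only the lower bound in \eqref{main} remains to be proved. We choose $\ve$ and $\kappa$ small, then $r_0$ large, and then $n_0$ large. The constants $c,C$ below do not depend on these choices.

(a) \emph{A good event.} Declare a cell open if it contains at least $b^d/2$ of the points $X_i$. By Chernoff's bound for the number of points in their union, $m$ given cells are all closed with probability at most $\exp(-mb^d/8)$. Put
$$k:=\Lambda^{1/d}\wedge\frac r{\sqrt\ve\,\delta}\quad\text{if }r\le\Lambda,\qquad k:=1\quad\text{if }r>\Lambda.$$
In both cases $1\le k\le r/(\sqrt\ve\,\delta)$, by \eqref{del}. The conclusion of Lemma \ref{L6} for this $k$ holds with probability at least $7/8$. For $r\le\Lambda$ the lemma applies, and for $r>\Lambda$ it suffices to bound the number of closed cells by Markov's inequality.

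A port is sparse with probability at most $e^{-v/8}$. By Lemma \ref{L4} and Markov's inequality, the assumptions of Lemma \ref{L5} on indices and ports also hold with probability at least $7/8$. Let $\mathcal G$ be the intersection of these two events, so that $\P(\mathcal G)\ge3/4$.

(b) \emph{Encoding a cheap permutation.} Suppose that $\mathcal G$ occurs and that $\cost(\pi)\le\ve nr^{d-1}\delta$. Let $\cD$ be the set of cells $Q$ with $\sum_{X_i\in Q}e_i\ge b^{2d}/16$. Then $|\cD|\le C\ve K\delta/r$, so $5dk|\cD|\le C\sqrt\ve K\le K/20$. Let $\mathcal C$ be the union of the components of $\{\text{open cells}\}\setminus\cD$ with at least $k^d$ cells. It contains at least $9K/10$ cells.

Each $Q\in\mathcal C$ contains a point $X_{i_Q}$ with $e_{i_Q}<b^d/8$. Suppose that $X_j$ lies in $Q$ or in an adjacent cell, and that $e_j<b^d/8$. The set $A_{i_Q}\cap A_j$ contains all the indices in $Q$, of which there are at least $b^d/2$. Hence $A'_{i_Q}\cap A'_j\ne\emptyset$, and
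\begin{equation}\label{near}
|y_{i_Q}-y_j|\le2r.
\end{equation}
Let $\varphi(Q)$ be the cell containing $y_{i_Q}$. By \eqref{near}, $\varphi$ is one of the maps counted in \eqref{count}, with $\ell=C$.

At least $J/2$ of the tiles given by Lemma \ref{L5} lie in cells $Q\in\mathcal C$. For each of them $e_a\le C\eta r^{d-1}<b^d/8$. So, by \eqref{near}, the point $z$ is within $3r$ of $\varphi(Q)$. Given $\varphi$, there are thus at most $r^C$ possibilities for $(z,O)$ in each tile.

Call this set of tiles, together with their pairs $(z,O)$, the \emph{atlas} of $\pi$. We have shown that it belongs to a deterministic family $\cA$ of atlases, each with at least $J/2$ tiles, for which
\begin{equation}\label{ent}
\log|\cA|\le CK+\frac{K\Lambda}{k^d}+CJ\log r\le Cn\Big\{\frac{\log r}r+\ve\Big(\frac\delta s\Big)^d\Big\}.
\end{equation}
Here we used $K\le J\le n/r$ and $K\le Cnr^{-d}$. These give $K\Lambda/k^d\le K+Cn\ve^{d/2}(\delta/s)^d$ when $r\le\Lambda$, and $K\Lambda\le Cn/r$ when $r>\Lambda$.

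(c) \emph{Excluding all atlases.} Condition on $Y$ and fix an atlas in $\cA$. Its configurations $\nu(R,z,O)$ are then deterministic. Say that a tile \emph{fits} if its core is not sparse and \eqref{fit} holds. Put $\lambda:=C_2(\ve\delta+\zeta)$, and replace $X$ for the moment by a unit Poisson process. Tiles then fit independently. By Proposition \ref{P2}, each does so with probability at most $\exp(-It^d)$, where $I$ is as follows.

\begin{enumerate}
\item[(i)] Let $s\le1$ and $m:=r\wedge s^{-1}$. By \eqref{del}, $\lambda\le C_2(\ve\sqrt s+r^{-1/8})\le\lambda_0m^{-1/16}$. We may take $I=c\log(1+m)=c(\delta/s)^d$.
\item[(ii)] Let $s>1$ and $d\ge3$. Then $\lambda\le\lambda_0$ and we may take $I=c$, while $(\delta/s)^d\le1$.
\item[(iii)] Let $s>1$ and $d=2$. Then $\lambda^2\le C\{1+\ve^2\log(1+s)\}$, so
$$a_\lambda\le C(1+s)^{1/16}\le Cr^{1/8}\le t.$$
We may take $I=c(1+s)^{-1/8}$, while $(\delta/s)^2\le1/s$.
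\end{enumerate}

In all three cases $(\delta/s)^d\le CI$ and $I\ge cr^{-1/4}$. Hence \eqref{ent} gives $\log|\cA|\le nI/4$ for small $\ve$ and large $r_0$. Moreover, $nI\ge cn^{7/8}$.

For the Poisson process, all tiles of the atlas fit with probability at most $e^{-nI/2}$. The sample $X$ is this process conditioned to have $n$ points, which is an event of probability at least $1/(3\sqrt n)$. Consequently,
$$\P\big(\mathcal G\cap\{\cE\le\ve nr^{d-1}\delta\}\big)\le3\sqrt n\,|\cA|\,e^{-nI/2}\le3\sqrt n\,e^{-cn^{7/8}}\le\tfrac14.$$
Thus $\cE>\ve nr^{d-1}\delta$ with probability at least $\frac12$, and the lower bound follows. \qed

\section{Proof of Theorem \ref{T2}}

In this section constants may also depend on $r$. By \eqref{var} and Proposition \ref{P1}, it suffices to prove the lower bound in (1) and the bound in (2) for $\E[\cE^{\rm P}]$. We use the following facts about the geometric graph of a unit Poisson process, see \cite{PP} and \cite[Chapters 9 and 10]{Pen}.

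\begin{enumerate}
\item[(P1)] If $r>r_c$, the graph in $\R^d$ almost surely has an infinite component. For each $\alpha>0$, with probability tending to $1$ as $L\to\infty$, the graph induced on $[0,L]^d$ has at most one component of Euclidean diameter at least $\alpha L$.
\item[(P2)] If $r<r_c$, the number of vertices in the component of a point added at the origin has an exponentially decaying tail.
\end{enumerate}

\subsection{Proof of (1)}

Counts of neighbours no longer determine distances accurately. We use distance sequences instead, an invariant that Bollob\'as \cite{Bol} used to distinguish vertices of random graphs.

(a) Divide $\Omega$ into $K$ congruent cells of side $b\in[b_0,2b_0]$, where $b_0$ is a large constant, and let $m:=\lfloor b/(8r)\rfloor$. The \emph{profile} of a vertex is $(|S_1|,\dots,|S_m|)$, where $S_j$ is the set of vertices at graph distance $j$ from it. For a cell $Q$, let $Q^-$ and $Q^+$ be the concentric cubes of sides $b/2$ and $5b$. The profile of a point of $\xi\cap Q^-$ depends only on $\xi\cap Q$.

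Add a point to $\xi$ and explore the graph from it. Given $S_0,\dots,S_j$, the set $S_{j+1}$ consists of the points of $\xi$ in the unexplored part of the $r$-neighbourhood of $S_j$. Its size is therefore conditionally Poisson. A Poisson variable takes any given positive value with probability at most $e^{-1}$. By the Mecke formula, for every vector $p$ of $m$ positive integers,
\begin{equation}\label{prof}
\P(\text{some point of $\xi\cap Q^-$ has profile }p)\le b^de^{-m}.
\end{equation}

(b) Declare $Q$ open if $Q^+\subset\Omega$ and the following conditions hold.
\begin{enumerate}
\item[(i)] $Q^+$ contains at most $2(5b)^d$ points of $\xi$.
\item[(ii)] The graph induced on $\xi\cap Q^+$ has at most one component of diameter at least $b/8$.
\item[(iii)] Some $x_Q\in\xi\cap Q^-$ is joined, by a path in $Q$, to a point at distance at least $b/8$ from $x_Q$.
\end{enumerate}
The profile of $x_Q$ then has positive entries. If $Q$ and $Q'$ are adjacent and open, $x_Q$ and $x_{Q'}$ are joined in $Q^+$ by a path with at most $2(5b)^d$ edges.

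By (P1), a cell with $Q^+\subset\Omega$ is open with probability tending to $1$ as $b_0\to\infty$. For (iii), note that $Q^-$ meets the infinite component with probability tending to $1$, and stop a path to infinity once it reaches distance $b/8$. Any set $\Gamma$ of cells contains at least $5^{-d}|\Gamma|$ cells whose cubes $Q^+$ have disjoint interiors. So Lemma \ref{L6} applies for large $b_0$.

Call a cell \emph{crowded} if it contains more than $2b^d$ points of $\xi'$. For large $b_0$, with probability at least $7/8$ the crowded cells contain at most $K/10$ points of $\xi'$ in total. Let $\mathcal G$ be the event that this bound and the conclusion of Lemma \ref{L6} both hold. Then $\P(\mathcal G)\ge3/4$.

(c) Suppose that $\mathcal G$ occurs and that a bijection $\pi$ between the padded graphs has cost at most $\ve n\Lambda^{-1/d}$. Let $\cD$ be the set of cells $Q$ for which $Q^+$ contains an end of a discordant pair. With $k=\Lambda^{1/d}$, we have $5dk|\cD|\le C\ve b^dK\le K/20$, provided that $\ve$ is small in terms of $b_0$. As before, the components of $\{\text{open cells}\}\setminus\cD$ with at least $k^d$ cells form a set $\mathcal C$ of at least $9K/10$ cells.

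For $Q\in\mathcal C$, the map $\pi$ preserves the neighbourhood of every vertex in $Q^+$. Hence $\pi(x_Q)$ is a point of $\xi'$ with the same profile as $x_Q$. Also, $|\pi(x_Q)-\pi(x_{Q'})|\le2r(5b)^d$ for adjacent $Q,Q'\in\mathcal C$. By \eqref{count}, there are at most $\exp(CK\log b)$ possibilities for the map that sends $Q\in\mathcal C$ to the cell containing $\pi(x_Q)$.

Since $\pi$ is injective, this cell is uncrowded for at least $K/2$ of the cells $Q$. For each of these there are at most $2b^d$ choices of $\pi(x_Q)$. Given $\xi'$, we have thus obtained at most $\exp(CK\log b)$ lists, each prescribing a positive profile in at least $K/2$ cells, and $\xi$ must realize one of them. By \eqref{prof} and independence between cells,
$$\P\big(\mathcal G\cap\{\cE^{\rm P}\le\ve n\Lambda^{-1/d}\}\big)\le\exp(CK\log b)\,(b^de^{-m})^{K/2}\le e^{-K}$$
for large $b_0$. It follows that $\E[\cE^{\rm P}]\ge\frac\ve2n\Lambda^{-1/d}$ for large $n$. \qed

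\subsection{Proof of (2)}

Let $k:=\lfloor\sqrt\Lambda/2\rfloor$. There are at most $2^{k^2}\le n^{1/4}$ isomorphism classes $\tau$ of connected graphs with at most $k$ vertices. Let $N_\tau$ be the number of components of class $\tau$ in the graph of $\xi$. A ball of radius $r$ contains vertices of at most $C$ components, so adding a point changes $N_\tau$ by at most $C$. By \eqref{PI}, ${\rm Var}\,N_\tau\le Cn$.

Pair as many isomorphic components of the two graphs as possible, and delete all other edges. Unpaired components with at most $k$ vertices carry on average at most $Ck^2n^{3/4}$ edges. By (P2) and the Mecke formula, the larger components carry on average at most $Cne^{-ck}$ edges. This proves (2). \qed

\end{document}
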